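\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cory}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[lemma]{Example}
\newtheorem*{rmk}{Remark}
\newcommand{\la}{\lambda}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\gs}{\geqslant}
\newcommand{\ls}{\leqslant}
\newcommand{\domby}{\trianglelefteq}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Blocks of Ariki--Koike algebras of a given weight:\\ a finiteness theorem}
\author{Claude}
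\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a finiteness theorem of Donovan type for Ariki--Koike algebras which is uniform in the level and the quantum characteristic. For each $w$ there is a finite list of blocks such that, over any field, every indecomposable projective module in a block of weight $w$ has the same Specht multiplicities and the same endomorphism algebra as one from the list. The main tool is a runner removal theorem valid in every level and every characteristic.
\end{abstract}

\section{Introduction}

The complexity of a block of a symmetric group is measured by its weight. Scopes \cite{sc} made this precise by showing that for a fixed prime the blocks of weight $w$ fall into finitely many Morita equivalence classes, and Jost \cite{jo} did the same for Iwahori--Hecke algebras of type $A$ with a fixed quantum characteristic $e$. Fayers \cite{f1} defined the weight of a block of an Ariki--Koike algebra of any level $r$, and Scopes's theory has since been extended to these algebras \cite{w3,ct}. In all these results $e$ and $r$ are fixed. This is unavoidable, since the number of simple modules is unbounded even in weight $1$.

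Nevertheless, the known decomposition matrices in weight $1$ \cite{f1} and weight $2$ \cite{lr} are built from a few patterns which do not depend on $e$ or $r$, and one may ask whether this happens in every weight. For $r=1$ and fields of characteristic zero, Fayers \cite{f3} showed that only finitely many decomposition numbers occur in each weight, by greatly extending the runner removal theorem of James and Mathas \cite{jm}. The runner removal theorems that we know of in higher levels \cite{d,dp,q} concern full or empty runners in characteristic zero, as do the Morita equivalences of Chuang and Miyachi \cite{cm} in level $1$. A block need not have any such runner.

In this paper we answer the question for all $e$, all $r$ and all fields. Given $w$ and $m$, we describe a finite list of blocks with the following property: any $m$ indecomposable projective modules in a block of weight $w$ have the same Specht multiplicities, and their sum has the same endomorphism algebra, as $m$ such modules in a block on the list (Theorem \ref{main}). We deduce that decomposition numbers, Cartan invariants and the lengths of indecomposable projective modules are bounded in terms of $w$ alone, and that the same is true of the primes for which the decomposition matrix differs from that in characteristic zero.

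Our starting point is the idea of \cite{f2}. There a block is described by zero--one matrices, its weight is expressed as a height in a root lattice of type $A^{(1)}_{r-1}$, and the value of $e$ is changed by cutting at a place where nothing happens. A height is a sum of non-negative integers, so in a block of small weight nothing happens at most places, and we show that most columns of the matrix can be deleted. The plan of testing a column against the two extreme terms of a canonical basis vector is taken from \cite{f3}, although our proofs are different. To pass to modules we use Maksimau's comparison of KLR algebras for $e$ and $e+1$ \cite{ma}, and the cell modules of Webster \cite{w1} and Bowman \cite{bo}.

\section{Background and notation}

\subsection{Multipartitions, blocks and weight}

Suppose $e\gs2$ and $r\gs1$ are integers. In this paper a \emph{multicharge} is an $r$-tuple of integers with
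\[s_1\gs s_2\gs\dots\gs s_r\gs s_1-e.\]
Any $r$ residues modulo $e$ can be represented in this way after re-ordering. A block for $e=\infty$ is also a block for every sufficiently large finite $e$, so we lose nothing by taking $e$ finite.

A \emph{multipartition} $\la$ is an $r$-tuple of partitions. We write $|\la|$ for its number of nodes, and $\varnothing$ for the empty multipartition. The node $(a,b)_k$ has \emph{diagonal} $b-a+s_k$, and its \emph{residue} is its diagonal modulo $e$. Let $c_i$ be the number of nodes of $\la$ of residue $i$. In the usual notation for type $A^{(1)}_{e-1}$, put $\Lambda=\sum_k\Lambda_{s_k}$, and call $\beta=\sum_ic_i\alpha_i$ the \emph{content} of $\la$. A \emph{block} is the set of all multipartitions with a given content (cf.\ \cite{lm}), and its \emph{weight} is
\[w=(\Lambda,\beta)-\tfrac12(\beta,\beta).\]
We ask how much of the structure of a block is controlled by $w$ when $e$ and $r$ are allowed to vary.

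\subsection{Zero--one matrices}

Given $\la$, for $x\in\bbz$ and $1\ls k\ls r$ set $M(x,k)=1$ if $x=\la^{(k)}_a-a+1+s_k$ for some $a\gs1$, and $M(x,k)=0$ otherwise. Extend this to all $k\in\bbz$ by the rule
\[M(x,k+r)=M(x+e,k).\]
We call $x$ the \emph{column} and $k$ the \emph{row}; a column is a runner of the abacus, with the $r$ components interleaved. Every operation on $M$ is understood to be repeated periodically. Translating the columns just adds a constant to the multicharge.

A node with diagonal $x$ in component $k$ is said to lie in \emph{gap} $x-je$ and row $k+jr$, for each $j\in\bbz$. Adding a node in gap $x$ and row $k$ moves a $1$ in that row from column $x$ to column $x+1$. Let $g_\la(x,t)$ be the number of nodes of $\la$ in gap $x$ and in rows less than $t$. For $\la,\mu$ in the same block, write $\la\domby\mu$ if $g_\la(x,t)\gs g_\mu(x,t)$ for all $x,t$.

The \emph{charge} of column $x$ is the integer $t_x$ for which the column has as many $0$s in rows less than $t_x$ as it has $1$s in the other rows. The charges depend only on the block, and satisfy
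\[t_{x+e}=t_x-r,\qquad t_x-t_{x+1}=(\Lambda-\beta,\alpha_x).\]
An \emph{inversion} in column $x$ is a pair $k<l$ with $M(x,k)=0$ and $M(x,l)=1$. A column with no inversions is \emph{flush}; its $1$s are exactly in the rows less than its charge. Finally, define
\[h_\la(x,t)=\min\bigl(|\{k<t\mid M(x,k)=0\}|,\ |\{k\gs t\mid M(x,k)=1\}|\bigr),\qquad h_\la(t)=\sum_{x\in\bbz}h_\la(x,t).\]

The next lemma is a form of the weight formula of \cite{f2}: the $h_\la(t)$ are the coefficients whose sum is the height appearing there. The description by inversions is due to Jacon and Lecouvey \cite{jl}.

\begin{lemma}\label{wt}
The weight of $\la$ equals the total number of inversions in columns $1,\dots,e$, and also equals $h_\la(1)+\dots+h_\la(r)$.
\end{lemma}

\begin{proof}
Every column of $\varnothing$ is flush, by our assumption on the multicharge. Adding a node in gap $x$ and row $k$ changes the number of inversions by $\sum_{l\neq k}(M(x,l)-M(x+1,l))$. This equals $(\Lambda-\beta,\alpha_x)-1$, which is the change in weight. Next, column $x$ is a beta-set for a partition whose size is the number of inversions, and whose diagonals have lengths $h_\la(x,t)$ for $t\in\bbz$. Since $h_\la(x+e,t-r)=h_\la(x,t)$, the second formula follows.
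\end{proof}

\begin{eg}\label{ex1}
Take $e=3$, multicharge $(0,0)$ and $\la=((2),(1))$. Part of $M$ is as follows.
\[\begin{array}{c|ccc}
&x=0&x=1&x=2\\\hline
k=3&0&0&0\\
k=2&0&1&0\\
k=1&0&0&1\\
k=0&1&1&1
\end{array}\]
The charges are $1,2,2$. There is one inversion, and $\la$ has weight $1$.
\end{eg}

The \emph{conjugate} $\la'$ is the multipartition with matrix $1-M(1-x,1-k)$; its multicharge again satisfies our inequalities. Conjugation negates residues, reverses the order of the rows, preserves weight and reverses $\domby$.

\subsection{The Fock space}

The \emph{Fock space} is the $\mathbb{Q}(q)$-vector space with the multipartitions as a basis. It is a $U_q(\widehat{\mathfrak{sl}}_e)$-module, in which $f_x\la$ is the sum, over the addable nodes of $\la$ in gap $x$, of $q^N$ times the enlarged multipartition. For a node in row $k$, the exponent is
\begin{equation}\label{fock}
N=\sum_{l>k}\bigl(M(x,l)-M(x+1,l)\bigr).
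\end{equation}
The submodule $V$ generated by $\varnothing$ is irreducible. Its \emph{bar involution} fixes $\varnothing$, inverts $q$ and commutes with each $f_x$.

Let $z(x,k)$ be the number of $y\ls x$ with $M(y,k)=0$. If $M(x,k)=1$, this is the length of the corresponding part of $\la$. We say that $\la$ is \emph{regular} if
\begin{enumerate}
\item[(R1)] $z(x,k-1)\ls z(x,k)$ for all $x,k$, and
\item[(R2)] there is no $L>0$ such that every column contains a $1$ at which $z$ takes the value $L$.
\end{enumerate}
These are the FLOTW multipartitions of \cite{flotw}, with the components listed in reverse order.

\begin{thm}[\cite{flotw,ug,w1}]\label{can}
The canonical basis of $V$ consists of bar-invariant vectors $G(\mu)=\sum_\la d_{\la\mu}\la$ indexed by the regular multipartitions $\mu$. We have $d_{\mu\mu}=1$ and $d_{\la\mu}\in q\mathbb{N}[q]$ for $\la\neq\mu$, and $d_{\la\mu}=0$ unless $\la\domby\mu$.
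\end{thm}

\begin{cory}\label{star}
Suppose $\mu$ is regular of weight $w$. There is a multipartition $\mu^*$ with $d_{\mu^*\mu}=q^w$ such that every other non-zero $d_{\la\mu}$ has degree less than $w$ and satisfies $\mu^*\domby\la$. The map $\mu\mapsto\mu^*$ is a bijection onto the set of multipartitions with regular conjugate.
\end{cory}

\begin{proof}
Consider the map which inverts $q$ and sends each $\la$ to $q^{w(\la)}\la'$. By the computation in the proof of Lemma \ref{wt}, it intertwines $f_x$ with $f_{-x}$. So it carries the canonical basis of $V$ to the canonical basis for the conjugate multicharge, and we apply Theorem \ref{can} there.
\end{proof}

\subsection{KLR algebras}

Fix a field $\bbf$. Let $R_\beta$ be the graded KLR algebra \cite{kl}, with generators $1_\bi$, $y_a$, $\psi_a$ and parameters
\[Q_{ij}(u,v)=(v-u)^{\delta_{j,i+1}}(u-v)^{\delta_{j,i-1}}\qquad(i\neq j).\]
The \emph{block algebra} $H_\beta$ is its quotient by the relations $y_1^{(\Lambda,\alpha_{i_1})}1_\bi=0$. The blocks of Ariki--Koike algebras and of their degenerate analogues (with parameters in a single orbit) are of this form \cite{bk}.

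We use the following standard facts. The composition factors of an $H_\beta$-module $N$ are determined by the dimensions of the spaces $1_\bi N$ \cite{kl}. The number of simple modules does not depend on $\bbf$ \cite{kk}. If $\alpha$ is the content of a block of weight $0$, then that block has one element and $H_\alpha$ is a matrix algebra \cite{f1}.

We also need a trace. For a word $\bj$ of length $n$ and a weight $\Gamma$, put
\[\Omega^\Gamma_\bj=\prod_ay_a^{-(\Gamma,\alpha_{j_a})}\prod_{a<b}Q_{j_aj_b}(y_a,y_b)^{-1},\]
where $Q_{jj}(u,v)^{-1}$ is to be read as $(u-v)^2$. Expand this in ascending powers of $y_a/y_b$ for $a<b$, and write $\Res$ for the coefficient of $(y_1\dots y_n)^{-1}$.

\begin{propn}[\cite{svv,hs}]\label{trace}
A block algebra $H_\beta$ of weight $w$ has a symmetrising form $\omega_\beta$ of degree $-2w$, and the following hold.
\begin{enumerate}
\item Suppose $\alpha$ is the content of a block of weight $0$ (possibly $\alpha=0$), and $\zeta\in H_\alpha$ is a primitive idempotent. There is a non-zero constant $c$ such that
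\[\omega_{\alpha+\gamma}(\zeta\otimes f1_\bj)=c\Res\bigl(f\,\Omega^{\Lambda-\alpha}_\bj\bigr)\]
for all words $\bj$ of content $\gamma$ and all polynomials $f$.
\item The degree $2w$ part of $H_\beta/[H_\beta,H_\beta]$ is spanned by elements $f1_\bi$, with $f$ a polynomial in the $y_a$.
\end{enumerate}
\end{propn}

\begin{proof}
The form of \cite[Proposition 3.10]{svv} is a normalised composite of partial traces, one for each strand, and each partial trace is a bimodule map over the algebra on the preceding strands. By the formula for bubbles in the appendices of \cite{svv} (recalled in \cite{hl}), the partial trace of $y_b^d$ on a word $\bi$ is, with this normalisation, the coefficient of $y_b^{-1}$ in
\[y_b^{d-(\Lambda,\alpha_{i_b})}\prod_{a<b}Q_{i_ai_b}(y_a,y_b)^{-1}.\]
Apply this to the strands of $\bj$ in turn. Symmetric polynomials of positive degree vanish in the matrix algebra $H_\alpha$, and $\omega_\alpha(\zeta)\neq0$, so we obtain (1). Part (2) is the spanning theorem of \cite{hs}.
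\end{proof}

\subsection{Cell modules}

The usual Specht modules are not adapted to our ordering of the rows, so we use the diagrammatic Cherednik algebra of \cite{w1,bo}. We recall what we need.

For each $k$, place a vertical red line of residue $s_k$ at $\theta_k=-s_k-k/(r+1)$. A diagram consists of solid strands, which have residues and may carry dots, each with a \emph{ghost} one unit to its left. Call a crossing of two solid strands of equal residue a \emph{like crossing}. Call a crossing \emph{linked} if it involves a solid $i$-strand and either the ghost of an $(i-1)$-strand or a red line of residue $i$. Modulo diagrams with fewer like crossings, the relations say that dots and strands pass through crossings, a double like crossing is zero, a double linked crossing can be undone at the cost of a linear form in the dots, and any other double crossing can be undone.

A diagram is \emph{reduced} if it has no dots and no two lines cross twice. The straightening argument for these algebras \cite{w2} shows the following. Modulo diagrams with fewer like crossings, a diagram is zero if two solid strands of equal residue cross twice. Otherwise it equals any reduced diagram joining the same pairs of endpoints, multiplied at the bottom by its dots and by one linear form for each superfluous pair of linked crossings.

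Give the node $(a,b)_k$ the \emph{position} $\theta_k+a-b+(a+b)\epsilon$, with $\epsilon>0$ very small. If $T$ assigns a real number to each node of $\la$, call $T((a,b)_k)-(\theta_k+a-b)$ the \emph{offset} of the node. Say that $T$ is \emph{semistandard} if the offsets are positive and increase with $a$ and with $b$. The algebra is cellular over $\bbz$. Its cell module for $\la$ is generated by a vector $v$ which is killed by the dots and has strands at the positions of the nodes of $\la$. For any given top endpoints, a basis is given by the vectors $C_Tv$, where $T$ runs over the semistandard assignments of these endpoints to nodes of the same residue, and $C_T$ is any reduced diagram realising $T$.

Taking the endpoints far apart and far to the right gives an idempotent truncation isomorphic to $H_\beta$. So $H_\beta$ is cellular with respect to $\domby$. Its cell module $S^\la$ has a basis $v_\ft$ indexed by the standard $\la$-tableaux, and $1_\bi v_\ft=v_\ft$ when $\bi$ is the residue sequence of $\ft$. In particular, $S^\la$ has the same composition factors as the usual Specht module. Let $\ell(\ft)$ be the number of like crossings in a reduced diagram for $\ft$.

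\begin{lemma}\label{psi}
Suppose $e\gs3$ and $\ft$ is standard, with the entry $a$ in gap $x$ and row $k$, and the entry $a+1$ in gap $x+1$ and row $l$. Let $\tilde\ft$ be obtained by exchanging these entries. Then, modulo the span of the $v_\fu$ with $\ell(\fu)<\ell(\ft)$,
\[\psi_av_\ft\equiv\begin{cases}v_{\tilde\ft}&(k>l)\\0&(k\ls l).\end{cases}\]
\end{lemma}

\begin{proof}
First we show that a non-standard tableau has a reduced diagram which kills $v$. Choose the top endpoints generically and draw straight strands. Consider a horizontal slice just after the offsets of two adjacent nodes first change order. All the offsets there are $O(\epsilon)$, and they still increase along each diagonal of each component. A semistandard assignment of the points of this slice would have positive offsets with sum $O(\epsilon)$. So it would assign to each diagonal its own strands, in increasing order. But that assignment is not semistandard. Hence the cell module is zero at this slice, as required.

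By straightening and induction, any diagram with fewer than $\ell(\ft)$ like crossings now sends $v$ into the span of the $v_\fu$ with $\ell(\fu)<\ell(\ft)$. If $k=l$ then $\tilde\ft$ is not standard, and we are done. Otherwise, since $e\gs3$, the only linked crossing in $\psi_a$ is between strand $a+1$ and the ghost of strand $a$. At the bottom of the diagram this ghost is to the left of strand $a+1$ precisely when $k>l$. So in $\psi_av_\ft$ these two lines cross once if $k>l$ and twice if $k<l$, and the result follows.
\end{proof}

The \emph{character} of a projective module $P$ is
\[\ch P=\sum_\la\dim\Hom(P,S^\la)\,\la,\]
and its \emph{support} is the set of $\la$ which occur. For indecomposable $P$, the coefficients form a column of the decomposition matrix. By cellularity, $\dim\Hom(P,P')$ is the scalar product of $\ch P$ and $\ch P'$. In characteristic zero the characters of the indecomposable projective modules are the vectors $G(\mu)|_{q=1}$, by Ariki's theorem \cite{ar}.

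\begin{lemma}\label{supp}
Over any field the indecomposable projective modules can be labelled $P(\mu)$, for $\mu$ regular, so that the support of $P(\mu)$ has greatest element $\mu$ and least element $\mu^*$.
\end{lemma}

\begin{proof}
By cellularity the support of an indecomposable projective module has a least element, which determines the module. Using the conjugate multicharge, the same is true with `greatest' in place of `least'. Lifting idempotents to characteristic zero shows that the character is a non-negative combination of the $G(\sigma)|_{q=1}$. So the greatest element is a regular multipartition $\mu$, and the least is $\sigma^*$ for some regular $\sigma$ with $\sigma^*\domby\mu^*$. Since the number of simple modules does not depend on $\bbf$, the map $\mu\mapsto\sigma$ is a permutation of the regular multipartitions in the block. It must therefore be the identity.
\end{proof}

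\section{The case of characteristic zero}

In this section we compare the canonical bases for $e$ and $e+1$.

\subsection{Inserting a column}\label{ins}

Fix $e\gs2$, a multicharge and an integer $t$. Given $\la$, form a matrix for $e+1$ whose columns $1,\dots,e$ are those of $\la$, and whose column $0$ is flush with charge $t$. This is the matrix of a multipartition $\la^+$ with multicharge
\[s^+_k=s_k+\lceil(t-k)/r\rceil-1.\]
By Lemma \ref{wt}, $\la^+$ has the same weight as $\la$. We extend $\la\mapsto\la^+$ linearly, and write $V^+$ and $\Lambda^+$ for the analogues of $V$ and $\Lambda$. Put
\[\kappa=\varnothing^+,\qquad g(\la)=g_\la(0,t).\]
The nodes of $\la^+$ are those of $\kappa$, together with the nodes of $\la$ in gaps $1,\dots,e-1$, and two nodes in the same row (in gaps $-1$ and $0$) for each node of $\la$ in gap $0$. So $\la\domby\mu$ implies $\la^+\domby\mu^+$.

Define linear maps between the two Fock spaces by
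\[\iota(\la)=(-q)^{g(\la)}\la^+,\qquad\pi(\la^+)=(-q)^{g(\la)}\la,\]
with $\pi$ vanishing on multipartitions not of the form $\la^+$.

\begin{lemma}\label{iota}
If $\xi\in V$, then $\iota(\xi)\in V^+$ and $\pi\bigl(\ol{\iota(\xi)}\bigr)=\ol\xi$.
\end{lemma}

\begin{proof}
All the columns of $\kappa$ are flush. If two adjacent charges satisfy $t_x<t_{x+1}$, then exchanging these columns gives a smaller multipartition, whose image under a divided power of $f_x$ is exactly $\kappa$. Repeating this we reach the empty multipartition, so $\kappa$ is a bar-invariant element of $V^+$.

Clearly $\iota$ and $\pi$ commute with $f_1,\dots,f_{e-1}$. So it suffices to prove that
\begin{equation}\label{comm}
\iota f_0=(f_0f_{-1}-qf_{-1}f_0)\iota,\qquad\pi(f_0f_{-1}-q^{-1}f_{-1}f_0)=f_0\pi.
\end{equation}
Consider adding a node in gap $-1$ and row $k$ and a node in gap $0$ and row $l$.

If $k=l$, then column $0$ is unchanged and only one order is possible: gap $-1$ comes first if $M(0,k)=0$, and gap $0$ comes first otherwise. The two exponents (\ref{fock}) add up to the exponent for moving a $1$ directly from column $-1$ to column $1$. These terms give (\ref{comm}).

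If $k\neq l$, then both orders are possible, and a $1$ in column $0$ moves from row $l$ to row $k$. By (\ref{fock}), the coefficient in $f_0f_{-1}$ is $q$ times the coefficient in $f_{-1}f_0$ if $k>l$, and $q^{-1}$ times it if $k<l$. If column $0$ is flush beforehand then $k>l$, while if it is flush afterwards then $k<l$. So these terms contribute nothing to either identity.
\end{proof}

\begin{propn}\label{key}
Suppose $\rho$, $\rho^+$ and $\nu'$ are regular, and $(\rho^+)^*=\nu^+$. Then
\[\nu=\rho^*,\qquad g(\rho)=g(\rho^*),\qquad G(\rho^+)=G(\rho)^+.\]
\end{propn}

\begin{proof}
By Corollary \ref{star} we have $\nu=\mu^*$ for some regular $\mu$. Let $w$ be the common weight, and put
\[D=g(\nu)-g(\mu),\qquad u=(-q)^{-g(\mu)}\iota(G(\mu)).\]
If $d_{\la\mu}\neq0$ then $g(\mu)\ls g(\la)\ls g(\nu)$. Hence $u$ equals $\pm q^{w+D}\nu^+$ plus terms of lower degree in $q$.

Write $u=\sum_\sigma a_\sigma G(\sigma)$, with Laurent polynomials $a_\sigma$. Each $G(\sigma)$ is $q^w\sigma^*$ plus terms of lower degree, and the $\sigma^*$ are distinct. So $a_{\rho^+}$ has leading term $\pm q^D$, and every other $a_\sigma$ has degree less than $D$. It follows that the coefficient of $\rho^+$ in $\ol u$ has lowest term $\pm q^{-D}$.

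On the other hand, $\pi(\ol u)=(-q)^{g(\mu)}G(\mu)$ by Lemma \ref{iota}. Comparing coefficients of $\rho$, we find that $d_{\rho\mu}$ is non-zero and its lowest term has degree
\[g(\rho)-g(\mu)-D=g(\rho)-g(\nu)\ls0.\]
By Theorem \ref{can} this forces $\rho=\mu$ and $D=0$. Now $u=G(\rho)^+$ has polynomial coefficients, so the $a_\sigma$ are polynomials. The bound on their degrees then gives $u=G(\rho^+)$.
\end{proof}

\begin{eg}
In the setting of Example \ref{ex1}, we have $G\bigl(((1),(2))\bigr)=((1),(2))+q((2),(1))$. Take $t=2$, so that $g=1$ on both terms. The new multicharge is $(0,-1)$, and we obtain the canonical basis vector $((1^2),(3))+q((2,1),(2))$ for $e=4$. The node in gap $0$ has become a vertical domino in the first component and a horizontal domino in the second.
\end{eg}

\subsection{Most columns can be deleted}

To apply Proposition \ref{key} we need to know when deleting a flush column preserves regularity. This is controlled by the coefficients $h(t)$.

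\begin{lemma}\label{reg}
Suppose $\mu$ is a regular multipartition for $e+1$, whose column $0$ is flush with charge $t$. Suppose that at least $h_\mu(t)$ columns to the left of column $0$ are also flush with charge $t$. Then $\mu=\rho^+$ for some multicharge and some regular $\rho$.
\end{lemma}

\begin{proof}
Delete column $0$ and its translates. The difference $z(x,k)-z(x,k-1)$ is the number of columns $y\ls x$ with entries $1,0$ in rows $k-1,k$, minus the number with entries $0,1$. The deletion only affects this when $k\equiv t\pmod r$, and for $k=t$ it removes one positive contribution. There are at most $h_\mu(t)$ negative contributions altogether, and at least $h_\mu(t)$ positive ones precede the one removed. So (R1) still holds. Letting $x\to\infty$ in (R1) gives the inequalities for a multicharge, so the new matrix defines a multipartition $\rho$ with $\rho^+=\mu$.

Suppose $\rho$ violates (R2) with the value $L$. In the matrix of $\rho$, let $k_x$ be the largest $k$ with $z(x,k)=L$. Since $z$ is weakly increasing in both variables, the $k_x$ are weakly decreasing. Some $k\ls k_x$ has $z(x-1,k)=L$, so $z(x-1,k_x)=L$ and $M(x,k_x)=1$.

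Let $x$ be maximal with $k_x\gs t$. Then $z(x,k_{x+1})=z(x,k_x)=L$, so $z(x,t-1)=L>0$. Hence some column $y\ls x$ has a $0$ in row $t-1$, as well as a $1$ in row $k_y\gs t$. This shows that $h_\mu(t)>0$. So $\rho$ has a flush column $y\ls0$ with charge $t$, and therefore $k_0\ls k_y<t$.

Now return to $\mu$. The deleted columns with non-positive index have $1$s in all rows less than $t$. So $\mu$ has a $1$ with $z=L$ at $(x,k_x)$ for each $x=0,1,\dots,e$. This contradicts (R2) for $\mu$.
\end{proof}

Say that a column is \emph{deletable} for a regular multipartition $\mu$ if, after translating it to column $0$, we have $\mu=\rho^+$ for a regular $\rho$ with $g(\rho)=g(\rho^*)$ and $G(\mu)=G(\rho)^+$.

\begin{thm}\label{most}
Suppose $e\gs3$ and $\mu$ is regular of weight $w$. Then all but at most $4w$ of the columns $1,\dots,e$ are deletable for $\mu$.
\end{thm}

\begin{proof}
We count columns modulo $e$, and use both parts of Lemma \ref{wt}. At most $w$ columns of $\mu$ are not flush. Of the flush columns with charge congruent to $t$ modulo $r$, at most $h_\mu(t)$ fail the hypothesis of Lemma \ref{reg}. So that lemma applies to all but $2w$ columns of $\mu$. It likewise applies to all but $2w$ columns of $(\mu^*)'$. Conjugation commutes with deleting a column, up to translation, so Proposition \ref{key} applies to every remaining column.
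\end{proof}

\section{The case of an arbitrary field}

We now lift $\iota$ to modules. As in the categorification of Lusztig's braid operators \cite{alr}, the $q$-commutator in (\ref{comm}) is replaced by the cone of a crossing.

\subsection{A complex of projective modules}

Keep the notation of \S\ref{ins}, and fix a block for $e$ with content $\beta$, weight $w$ and algebra $H=H_\beta$. Let $\alpha$ be the content of $\kappa$, and let $\beta^+$ be obtained from $\beta$ by replacing $\alpha_0$ with $\alpha_{-1}+\alpha_0$. For $e+1$, write $R^+=R_{\beta^+}$ and $H^+=H_{\alpha+\beta^+}$.

Suppose $\bi$ is a word of content $\beta$ in the letters $0,\dots,e-1$, and $J$ is a set of places at which $\bi$ has a $0$. Let $\bi^J$ be obtained by replacing each $0$ with $(0,-1)$ if its place is in $J$, and with $(-1,0)$ otherwise. Define a complex $K(\bi)$ by
\[K(\bi)_d=\bigoplus_{|J|=d}R^+1_{\bi^J},\]
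with differential given by right multiplication by the crossings of these pairs, with the usual signs. For $\bi=(0)$ the differential is injective. In general $K(\bi)$ is the induction product of the complexes for its letters, and induction is exact. So $K(\bi)$ is a projective resolution of a module $\Delta(\bi)$.

Let $I$ be the ideal of $R^+$ generated by the $1_\bj$ for which some initial segment of $\bj$ contains $0$ more often than $-1$. Such a word is not a shuffle of pairs $(-1,0)$ and other letters, so $I$ kills $\Delta(\bi)$. Conversely, the image of $K(\bi)_1$ lies in $I$. Hence $\Delta(\bi)=(R^+/I)1_{\bi^\emptyset}$. Maksimau's theorem \cite{ma} gives a graded isomorphism
\[R_\beta\cong\bigoplus_{\bi,\bj}1_{\bi^\emptyset}(R^+/I)1_{\bj^\emptyset},\]
which sends $1_\bi$ to $1_{\bi^\emptyset}$, and a dot on a strand to a dot on the first corresponding strand. So $R_\beta$ acts on the right of $\bigoplus_\bi\Delta(\bi)$, and hence on $\bigoplus_\bi K(\bi)$ up to homotopy. Dots commute with the differential, so they act on each term by multiplication.

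Choose a homogeneous primitive idempotent $\zeta\in H_\alpha$, so that $S^\kappa\cong H_\alpha\zeta$. Inducing with $S^\kappa$ gives an additive functor which sends $R^+1_\bj$ to $H^+(\zeta\otimes1_\bj)$. Let $X(\bi)$ be the image of $K(\bi)$, and put $X=\bigoplus_\bi X(\bi)$. We regard $X$ as an object of the bounded homotopy category of finitely generated projective $H^+$-modules.

\begin{propn}\label{faith}
The action of $R_\beta$ on $X$ factors through a faithful action of $H$.
\end{propn}

\begin{proof}
First we show that $y_1^m$ is null-homotopic on $X(\bi)$, where $m=(\Lambda,\alpha_{i_1})$. Since $X(\bi)$ is obtained from $X(i_1)$ by applying complexes of induction functors, we may assume that $\bi$ has one letter.

If the complex has a single non-zero term, whose character is a sum of $m$ distinct multipartitions, then its endomorphism algebra has dimension $m$, and the nilpotent element $y_1$ satisfies $y_1^m=0$. This deals with $i_1\neq0$. For $i_1=0$, let $a,t,b$ be the charges of columns $-1,0,1$ of $\kappa$, so that $m=a-b$. If $t\ls b$ or $t\gs a$, then the same argument applies.

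Otherwise, write $u,v$ for the dots on the strands of residues $-1,0$. Now $\kappa$ has $a-t$ addable nodes in gap $-1$ and $t-b$ in gap $0$. So $u^{a-t}$ vanishes on the term for $(-1,0)$, and $v^{t-b}$ vanishes on the term for $(0,-1)$. Since $v-u=\psi^2$ is null-homotopic, $u^m$ is homotopic to $u^{a-t}v^{t-b}=0$.

Thus $H$ acts on $X$. For $\eta\in H$, represent the action of $\eta$ by a chain map, take the alternating sum of its Hattori--Stallings traces in $H^+/[H^+,H^+]$, and apply $\omega_{\alpha+\beta^+}$. The result $\tau(\eta)$ depends only on the homotopy class, and $\tau$ is a trace on $H$ of degree $-2w$. By Proposition \ref{trace}(1),
\[\tau(f1_\bi)=c\sum_J(-1)^{|J|}\Res\bigl(f\,\Omega^{\Lambda^+-\alpha}_{\bi^J}\bigr)\]
with $c\neq0$.

Consider one pair of letters $-1,0$, with variables $u,v$. Exchanging them changes only the direction in which the factor $(v-u)^{-1}$ is expanded, and the difference of the two expansions is $\sum_{j\in\bbz}u^jv^{-j-1}$. So the effect of the alternating sum is to omit this factor and put $v=u$, for every pair. After this substitution:
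\begin{itemize}
\item the factors joining two pairs become $-(u-u')^2$;
\item the factors joining a pair to a letter $i\neq0$ with variable $y$ become $Q_{0i}(u,y)^{-1}$, computed for $e$;
\item the exponent of $u$ becomes $-(\Lambda^+-\alpha,\alpha_{-1}+\alpha_0)=-(\Lambda,\alpha_0)$.
\end{itemize}
The remaining factors already agree with those of $\Omega^\Lambda_\bi$. Hence $\tau(f1_\bi)=c'\omega_\beta(f1_\bi)$, with $c'\neq0$ independent of $f$ and $\bi$. By Proposition \ref{trace}(2) we get $\tau=c'\omega_\beta$. If $\eta$ acts as zero on $X$, then $\tau(\eta H)=0$, and so $\eta=0$.
\end{proof}

For an $H^+$-module $N$, write $\Ext^d(X,N)$ for the $d$th cohomology of $\Hom(X,N)$. This is a left $H$-module.

\begin{propn}\label{ext}
We have $\Ext^d(X,S^\nu)=0$ unless $\nu=\la^+$ and $d=g(\la)$ for some $\la$. In that case it has the same composition factors as $S^\la$.
\end{propn}

\begin{proof}
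Replace $\zeta$ by the identity of $H_\alpha$; this multiplies all dimensions by $\dim S^\kappa$. Then $\Hom(X(\bi),S^\nu)$ has a basis consisting of the $v_\ft$ for which the first entries of $\ft$ fill $\kappa$ and the others have residue sequence $\bi^J$ for some $J$. Filter this complex by $\ell(\ft)$. By Lemma \ref{psi}, the associated graded complex is a direct sum with one summand for each standard $\kappa$-tableau and each chain
\[\kappa=\nu_0\subset\nu_1\subset\dots\subset\nu_n=\nu\]
in which step $a$ adds a node of residue $i_a$ if $i_a\neq0$, and nodes of residues $-1$ and $0$ if $i_a=0$. At a step of the second kind, let $k$ and $l$ be the rows of the nodes in gaps $-1$ and $0$.

Suppose $k\neq l$ at some step, and take the first such step. Column $0$ is flush before it, so $k>l$. The two nodes can be added in either order, and by Lemma \ref{psi} the corresponding component of the differential is an isomorphism. So this summand is acyclic.

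Now suppose $k=l$ at every such step. Then $\nu=\la^+$ for some $\la$, and the chains of this type correspond to the standard $\la$-tableaux with residue sequence $\bi$. The order of each pair of nodes is forced, and is $(0,-1)$ exactly when $k<t$. So the summand is one-dimensional, in degree $g(\la)$.

The cohomology of the associated graded complex therefore lies in a single degree, and so has the same dimension as the cohomology of the original complex. This gives the vanishing, and shows that $1_\bi\Ext^{g(\la)}(X,S^{\la^+})$ and $1_\bi S^\la$ have the same dimension for every $\bi$.
\end{proof}

\subsection{Runner removal for projective modules}

\begin{lemma}\label{conc}
Suppose $Y$ is a bounded complex of finitely generated projective $H^+$-modules, and $\Ext^j(Y,S^\nu)=0$ for all $\nu$ and all $j\neq d$. Then $Y$ is homotopy equivalent to a projective module in degree $d$.
\end{lemma}

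\begin{proof}
$H^+$ is a symmetric algebra and is filtered by cell modules. So every simple module is a submodule of some cell module and a quotient of some cell module.

We may assume that $Y$ is minimal and non-zero, with extreme terms $Y_a$ and $Y_b$, where $a\ls b$. Map $Y_a$ onto a simple module and embed this in some $S^\nu$. The composite vanishes on the image of $Y_{a+1}$, so $\Ext^a(Y,S^\nu)\neq0$. Next take a simple quotient $D$ of $Y_b$. Then $\Ext^b(Y,D)\neq0$ by minimality, and $\Ext^b(Y,-)$ is right exact, so it is non-zero on any cell module mapping onto $D$. Hence $a=b=d$.
\end{proof}

\begin{thm}\label{remove}
Suppose $e\gs3$, and column $0$ is deletable for each of the distinct regular multipartitions $\mu_1,\dots,\mu_m$ in a block. Write $\mu_j=\rho_j^+$. Then over any field we have $\ch P(\mu_j)=(\ch P(\rho_j))^+$ for each $j$, and
\[\End\Bigl(\bigoplus_jP(\mu_j)\Bigr)\cong\End\Bigl(\bigoplus_jP(\rho_j)\Bigr).\]
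\end{thm}

\begin{proof}
By Lemma \ref{supp}, $g$ is constant on the support of each $P(\rho_j)$. Suppose first that it takes the same value $d$ for every $j$. Choose orthogonal idempotents $\eta_j$ in the block algebra $H$ of the $\rho_j$ with $H\eta_j\cong P(\rho_j)$, and let $\eta$ be their sum. Let $Y_j$ be the summand of $X$ defined by $\eta_j$. Then
\[\Ext^*(Y_j,S^\nu)=\eta_j\Ext^*(X,S^\nu).\]
By Proposition \ref{ext} and Lemma \ref{conc}, $Y_j$ is a projective module $P_j$ in degree $d$, with character $(\ch P(\rho_j))^+$.

Proposition \ref{faith} gives an embedding of $\eta H\eta$ in $\End(\bigoplus_jP_j)^{\mathrm{op}}$. The characters show that the two algebras have the same dimension, so this is an isomorphism. In particular each $P_j$ is indecomposable. The greatest element of its support is $\mu_j$, so $P_j\cong P(\mu_j)$.

In general we apply this to each value of $g$ separately. Modules with different values have disjoint supports, so on either side there are no homomorphisms between them.
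\end{proof}

\begin{eg}
Take $e=2$, $r=1$, $s_1=1$ and $t=2$. Over any field $P((3,1))$ has character $(3,1)+(2^2)+(2,1^2)$, and $g=1$ on each term. So for $e=3$ we obtain the character $(4,1^2)+(3,2,1)+(3,1^3)$. In characteristic $3$ this belongs to the indecomposable projective module of dimension $36$ for the symmetric group of degree $6$.
\end{eg}

\subsection{Blocks of a given weight}

It remains to deal with bounded $e$, which we do using the action of the affine Weyl group on blocks, as in \cite{sc,f2}. The bound we obtain does not involve $r$. Call two blocks \emph{equivalent} if they have the same weight, and there is a bijection between them such that over every field the block algebras are Morita equivalent, with corresponding cell modules having corresponding composition factors.

\begin{lemma}\label{scopes}
Every block of weight $w\gs1$ is equivalent to a block of multipartitions of some $n$, with the same value of $e$, for which
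\[n\ls e^2(e+1)^2w^2,\qquad r\ls w+n^2.\]
\end{lemma}

\begin{proof}
If column $x$ has a $1$ in row $k$, then it has at least $k+1-t_x$ inversions; if it has a $0$ there, then it has at least $t_x-k$. So if $t_{x+1}-t_x\gs w$, then no multipartition in the block has an addable node in gap $x$. In this case the Rickard complex \cite{cr} for the $\mathfrak{sl}_2$-categorification of \cite{kk} has a single term. It gives an equivalence with the block obtained by exchanging columns $x$ and $x+1$, whose multipartitions are smaller. We may therefore assume that $t_{x+1}-t_x<w$ for all $x$.

Now $n$ is the number of triples $(x,y,k)$ with $1\ls x\ls e$, $x<y$, $M(x,k)=0$ and $M(y,k)=1$. For such a triple,
\[t_x-w\ls k<t_y+w,\qquad t_y\ls t_x+(e-1)w-\lfloor(y-x)/e\rfloor.\]
So for each $x$ there are at most $e(e+1)w$ choices of $y$, and then at most $(e+1)w$ choices of $k$. This gives the bound on $n$.

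Finally, if $c_{s_k}=0$ then component $k$ is empty throughout the block, and we can discard it without changing the algebra. Having done so, we have $r\ls(\Lambda,\beta)=w+\frac12(\beta,\beta)\ls w+n^2$.
\end{proof}

For $w,m\gs1$, let $\mathcal B(w,m)$ be the set of blocks of weight $w$ which satisfy $e\ls4wm$ and the inequalities of Lemma \ref{scopes}. This set is finite, up to translation of the multicharge. We can now answer our main question.

\begin{thm}\label{main}
Suppose $P_1,\dots,P_m$ are non-isomorphic indecomposable projective modules in a block of weight $w\gs1$, with $e$, $r$, the multicharge and the field all arbitrary. Then some block in $\mathcal B(w,m)$ has indecomposable projective modules $Q_1,\dots,Q_m$ over the same field such that
\[\End(P_1\oplus\dots\oplus P_m)\cong\End(Q_1\oplus\dots\oplus Q_m),\]
and the corresponding $m$ columns of the two decomposition matrices agree after deleting zero rows and re-ordering the others.
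\end{thm}

\begin{proof}
Write $P_j=P(\mu_j)$. If $e>4wm$, then by Theorem \ref{most} some column is deletable for every $\mu_j$, and Theorem \ref{remove} reduces $e$ by $1$ without changing the weight. Once $e\ls4wm$, we apply Lemma \ref{scopes}.
\end{proof}

We end with two consequences.

\begin{cory}\label{length}
There is a constant $C(w)$ such that every indecomposable projective module in a block of weight $w$ has at most $C(w)$ composition factors, for all $e$ and $r$ and every field. In particular, decomposition numbers and Cartan invariants are bounded in terms of $w$.
\end{cory}

\begin{proof}
We may assume $w\gs1$. A block algebra has dimension at most $r^nn!$, so Theorem \ref{main} with $m=1$ bounds the column sums of the decomposition matrix in terms of $w$. It remains to bound, for a given $\la$, the number of $\mu$ such that $\la$ lies in the support of $P(\mu)$.

Suppose column $c$ of such a $\mu$ is not flush, and has charge $t$; then $h_\mu(c,t)>0$. Let $a<c$ and $b>c$ be the nearest deletable columns of charge $t$. By Theorem \ref{remove},
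\[g_\la(a,t)=g_\mu(a,t),\qquad g_\la(b,t)=g_\mu(b,t).\]
If there is no such column on one side, we take any sufficiently distant column instead. The equality still holds, because each side then counts either none or all of the nodes of one residue.

It follows that in columns $a+1,\dots,b$ the matrices of $\la$ and $\mu$ have equally many $0$s in rows less than $t$. The number of these in column $x$ is $h(x,t)+\max(t-t_x,0)$. Hence $h_\la(x,t)>0$ for some $x$ with $a<x\ls b$. By Theorem \ref{most}, fewer than $4w$ columns of charge $t$ lie strictly between $x$ and $c$. (For $e=2$ this is trivial.)

Up to periodicity there are at most $w$ pairs $(x,t)$ with $h_\la(x,t)>0$. So, modulo $e$, the non-flush columns of $\mu$ lie in a set of at most $w(8w+1)$ columns which depends only on $\la$. The charges are fixed and there are $w$ inversions in all, so the number of possibilities for $\mu$ is bounded in terms of $w$.
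\end{proof}

\begin{cory}\label{primes}
For each $w$ there is a finite set of primes, independent of $e$ and $r$, outside which every block of weight $w$ has the same decomposition matrix as in characteristic zero.
\end{cory}

\begin{proof}
The cell modules for the blocks in $\mathcal B(w,1)$ have integral Gram matrices. Exclude the finitely many primes modulo which one of these drops in rank. For any other characteristic, Lemma \ref{scopes} gives $\ch P(\mu)=G(\mu)|_{q=1}$ whenever $e\ls4w$. The same follows for all $e$ by induction, using Theorems \ref{most} and \ref{remove}.
\end{proof}

\begin{rmk}
The exceptional primes can be found by a finite computation, but we have no sharp bound for them or for $C(w)$. The counterexamples to James's conjecture found by Williamson \cite{wi} and Speyer \cite{sp} show that primes greater than $w$ do occur.
\end{rmk}

\end{document}
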